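\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{Regular ternary polygonal forms and lattice cosets of arbitrary conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integers $m$ for which some weighted sum of three generalized $m$-gonal numbers satisfies the local-global principle. There is such a sum representing every non-negative integer that it represents locally if and only if $m\le 8$. The best previous bound was $m\le 712$. If negative integers are also taken into account, then the condition becomes $m\le 7$, and there is exactly one primitive example with $m=7$. We also show that, up to similarity, only finitely many positive definite ternary lattice cosets are regular or spinor regular. This removes the restriction to a fixed conductor from a finiteness theorem of Chan and Ricci.
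\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper concerns the local-global principle for quadratic polynomials in three variables or, in geometric terms, for ternary lattice cosets. By a \emph{ternary polynomial} we mean a quadratic polynomial $f\in\Q[x_1,x_2,x_3]$ with $f(\Z^3)\subseteq\Z$ and positive definite Hessian matrix. An integer $n$ is \emph{represented} by $f$ if $n\in f(\Z^3)$, and \emph{locally represented} if $n\in f(\Z_p^3)$ for every prime number $p$. Following Chan and Ricci \cite{CR}, we call $f$ \emph{regular} if it represents every locally represented integer $n\ge\min f(\R^3)$. Following M.~Kim \cite{Kim}, we call $f$ \emph{tight regular} if it satisfies the weaker condition in which $\min f(\R^3)$ is replaced by $\min f(\Z^3)$.

Watson \cite{Watson} proved that there are only finitely many classes of primitive regular ternary quadratic forms, and Jagy, Kaplansky, and Schiemann \cite{JKS} reduced the candidates to a list of $913$. The most studied inhomogeneous examples are built from the generalized polygonal numbers
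\[
p_m(x):=\frac{(m-2)x^2-(m-4)x}{2}\qquad (m\ge3).
\]
For positive integers $a_1,a_2,a_3$, the polynomial
\[
a_1p_m(x_1)+a_2p_m(x_2)+a_3p_m(x_3)
\]
is called a \emph{ternary $m$-gonal form}. It is tight regular exactly when it represents all non-negative integers that it represents locally. Chan and Oh \cite{CO} proved the analogue of Watson's theorem for $m=3$. Chan and Ricci \cite{CR} proved it for lattice cosets of any fixed conductor, and hence for each fixed $m$.

Less is known when the conductor varies. He and Kane \cite{HK} showed that no ternary $m$-gonal form is regular once $m$ is sufficiently large, and they proposed determining the finitely many primitive regular forms that remain. Recently M.~Kim \cite{Kim} proved that a tight regular ternary $m$-gonal form can exist only if $m\le712$, with bounds between $35$ and $188$ in certain residue classes modulo $12$. Our first result gives the exact range of $m$ under both definitions.

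\begin{theorem}\label{thm:main}
Let $m\ge3$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item There is a tight regular ternary $m$-gonal form if and only if $m\le 8$.
\item There is a regular ternary $m$-gonal form if and only if $m\le 7$.
\item Up to scaling and the order of the variables, the only regular ternary $7$-gonal form is $p_7(x_1)+3p_7(x_2)+3p_7(x_3)$.
\end{enumerate}
\end{theorem}

Our second result applies to all ternary polynomials. We call $f$ \emph{primitive} if the integers $f(x)-f(0)$, for $x\in\Z^3$, have no common prime factor. We call $f$ \emph{equivalent} to $f(Ax+x_0)+k$ for $A\in\mathrm{GL}_3(\Z)$, $x_0\in\Z^3$, and $k\in\Z$. The \emph{discriminant} of $f$ is the determinant of its Hessian matrix. An \emph{exception} of $f$ is a locally represented integer $n\ge\min f(\Z^3)$ which is not represented. We write $\omega(D)$ for the number of distinct prime factors of $D$.

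\begin{theorem}\label{thm:exceptions}
There is an effective absolute constant $C$ with the following property. Every primitive ternary polynomial of discriminant $D\ge C$ has at least $C^{-\omega(D)}D$ exceptions which are represented by its proper spinor genus.
\end{theorem}

\begin{corollary}\label{cor:finite}
For each $k\ge0$, only finitely many equivalence classes of primitive ternary polynomials have at most $k$ exceptions. Up to similarity, only finitely many positive definite ternary lattice cosets are regular, tight regular, or spinor regular. In particular, their conductors are bounded by an absolute constant.
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The $m$-gonal forms called regular in \cite{Kim} are the ones called tight regular here. Thus Theorem \ref{thm:main}~(1) gives the optimal constant in the main theorem of \cite{Kim}, and Theorem \ref{thm:main}~(2) does the same for \cite{HK}. The proof needs no machine computation.
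\item The regular forms with $m=4$ are listed in \cite{Dickson}, and those with $m=3$ were determined by M.~Kim and Oh \cite{KO}. The case $m=6$ is equivalent to $m=3$. Theorem \ref{thm:main} therefore reduces the problem of He and Kane to $m=5$. We do not list the forms with $m=5$, nor the tight regular forms with $m=7,8$.
\item For quadratic forms, Watson \cite{Watson} obtained $D^{1-\varepsilon}$ exceptions when $D$ is large, and Chan and Earnest \cite{CE} proved finiteness in the spinor regular case. The new feature of Theorem \ref{thm:exceptions} is that it holds for all cosets, with no dependence on the conductor.
\end{enumerate}
\end{remarks}

As in \cite{CR,HK,Kim}, we use Watson's transformations to simplify the local structure of a tight regular form. These transformations cannot remove a prime $p$ at which the quadratic space is anisotropic, and the earlier bounds on $m$ come from sieving out such primes. We instead use a single such prime to obtain a contradiction. It forces all of the cosets $L+p^j\nu$ attached to a suitable transform $L+\nu$ to be tight regular, and it forces each of them to attain the least positive value that it represents locally. For $m\ge9$ and odd $p$ not dividing the conductor, we construct a shorter vector which violates this. Once these primes are excluded, the remaining local conditions are simple enough to be treated directly.

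Section \ref{sec:prelim} sets up the notation and the transformations. Odd anisotropic primes are excluded in Section \ref{sec:aniso}. Sections \ref{sec:even} and \ref{sec:odd} rule out $m\ge9$ for even and odd conductor, respectively, and Section \ref{sec:small} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:exceptions} and Corollary \ref{cor:finite} are proved in Section \ref{sec:exceptions}, which depends only on Section \ref{subsec:cosets}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ternary polynomials and lattice cosets}\label{subsec:cosets}
Let $f$ be a ternary polynomial with $f(0)=0$, Hessian matrix $M$, and discriminant $D$. The matrix $M$ is integral, and we may write
\[
f(x)=\tfrac12(x+v)^tM(x+v)-\kappa,\qquad Mv\in\tfrac12\Z^3,\quad \kappa\ge0.
\]
Thus $f+\kappa$ takes the values of the quadratic form $\frac12x^tMx$ on the coset $\Z^3+v$. The \emph{conductor} of this coset is the least positive integer $a$ with $av\in\Z^3$. We have $a\mid 2D$ and $8D\kappa\in\Z$. Every positive definite ternary lattice coset over $\Q$ is similar to the coset of a primitive $f$.

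The proper genus and the proper spinor genus of a coset are its orbits under the same adelic groups as for lattices (see \cite{CO,KK}). We say that $n$ is represented by the proper spinor genus of $f$ if some coset in the proper spinor genus of $\Z^3+v$ represents $n+\kappa$. A coset is \emph{spinor regular} if it represents every number represented by its proper spinor genus.

\begin{lemma}\label{lem:spinor}
There is a union $\mathcal T$ of at most $2^{\omega(D)+1}$ square classes of $\Q^\times$ such that every locally represented $n>0$ with $n+\kappa\notin\mathcal T$ is represented by the proper spinor genus of $f$.
\end{lemma}

\begin{proof}
We use the following result of Kane and D.~Kim \cite[Theorem 5.6 and its proof]{KK}, who credit the part needed here to Teterin. Let $L$ be a positive definite integral ternary lattice of level $N_L$, and let $aL+\nu$, with $\nu\in L$, have conductor $a$. Then the average representation numbers of its proper genus and its proper spinor genus agree outside the sets $t\Z^2$, where $t$ runs over the square-free divisors of $4N_La^2$.

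Take $L=\Z^3$ with Gram matrix $M$ and $\nu=av$. Since $N_L\mid D$, every such $t$ divides $2D$. If $n>0$ is locally represented, then the proper genus of $aL+\nu$ represents $2a^2(n+\kappa)$, by the theorems of Hasse--Minkowski and Witt. The lemma follows.
\end{proof}

\subsection{Diagonal sums}
Scaling does not affect regularity or tight regularity, so all $m$-gonal forms below satisfy $\gcd(a_1,a_2,a_3)=1$. Let $m\ge7$, put $s:=m-2$, and define
\[
(c,e,\alpha_*):=\begin{cases}
(2s,\ 8s,\ s-2)&\text{if $s$ is odd},\\
(s,\ 2s,\ s/2-1)&\text{if } s\equiv0\pmod 4,\\
(s/2,\ s/2,\ (s-2)/4)&\text{if } s\equiv2\pmod4.
\end{cases}
\]
Then $c\mid e$, and $c$ and $e$ have the same prime factors. Let $\mathcal A$ be the set of integers $\alpha$ prime to $c$ with $0<\alpha<c/2$. Its largest element is $\alpha_*$. We write $\|x\|$ for the distance from $x$ to $c\Z$, and we apply this notation to residue classes modulo $c$ and, coordinatewise, to vectors. For $\alpha\in\mathcal A$, put
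\[
P_\alpha(x):=\frac{(cx-\alpha)^2-\alpha^2}{e}=s\,\frac{x(x-1)}{2}+ux,\qquad u=u(\alpha):=\frac s2-\frac{s\alpha}{c}.
\]
Here $u$ is an integer with $0<u<s/2$. We have $u(\alpha_*)=1$ and $P_{\alpha_*}=p_m$. The values of $P_\alpha$ at $0,1,-1,2,-2,3,\dots$ form the increasing sequence
\begin{equation}\label{eq:values}
0,\quad u,\quad s-u,\quad s+2u,\quad 3s-2u,\quad 3s+3u,\quad\dots.
\end{equation}

A \emph{diagonal sum} is a polynomial
\[
F=[a;\alpha]:=a_1P_{\alpha_1}(x_1)+a_2P_{\alpha_2}(x_2)+a_3P_{\alpha_3}(x_3),
\]
where $\alpha_i\in\mathcal A$ and the $a_i$ are positive integers with $\gcd(a_1,a_2,a_3)=1$. We put $u_i:=u(\alpha_i)$, we let $Q=Q_F$ be the diagonal quadratic form $\langle a_1,a_2,a_3\rangle$, and we set $N_F:=Q(\alpha)$. The minimum of $F$ on $\Z^3$ is $0$.

\begin{lemma}\label{lem:local}
Let $n\in\Z$ and $N=en+N_F$. Then $F$ represents $n$ if and only if $N=Q(X)$ for some $X\in\Z^3$ with $\|X\|=\alpha$. It represents $n$ locally if and only if $Q$ represents $N$ over $\Z_p$ for every $p\nmid c$.
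\end{lemma}

\begin{proof}
The substitution $X_i=cx_i-\alpha_i$ proves the first assertion and deals with the primes $p\nmid c$. Let $p\mid c$ and $k\in\Z_p$. The polynomial $P_{\alpha_i}(x)-k$, multiplied by $2$ when $s$ is odd, has a simple root modulo $p$. Hence $P_{\alpha_i}(\Z_p)=\Z_p$. Some $a_i$ is a $p$-adic unit, so $F(\Z_p^3)=\Z_p$.
\end{proof}

From here until the end of Section \ref{sec:small}, the letters $n$ and $N$ are related as in Lemma \ref{lem:local}.

\subsection{Watson transformations}
The next lemma is a version in coordinates of \cite[Proposition 4.6]{CR} and \cite[Lemma 2.1]{Kim}.

\begin{lemma}\label{lem:watson}
Let $F=[a;\alpha]$ be tight regular, let $p\nmid c$ be a prime, and let $I\subseteq\{1,2,3\}$. Put $d_i=p$ for $i\in I$ and $d_i=1$ otherwise, and let $g=\gcd(d_1^2a_1,d_2^2a_2,d_3^2a_3)$. Suppose that, for $X\in\Z^3$, the condition $g\mid Q(X)$ implies $p\mid X_i$ for all $i\in I$. Define $F'=[a';\alpha']$ by
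\[
a_i'=d_i^2a_i/g,\qquad \alpha_i'=\|d_i^{-1}\alpha_i\|,
\]
where the inverse is taken modulo $c$. Then $F'$ is tight regular and $gN_{F'}\equiv N_F\pmod e$.
\end{lemma}

\begin{proof}
We have $gQ_{F'}(X)=Q(d_1X_1,d_2X_2,d_3X_3)$. Taking $X=\alpha'$ shows that $gN_{F'}\equiv N_F\pmod e$ and $gN_{F'}\ge N_F$. Suppose that $N'\ge N_{F'}$, that $N'\equiv N_{F'}\pmod e$, and that $Q_{F'}$ represents $N'$ over $\Z_q$ for all primes $q\nmid c$. Since $F$ is tight regular, $gN'=Q(X)$ for some $X$ with $\|X\|=\alpha$. By hypothesis $X_i=d_iX_i'$ with $X_i'\in\Z$. Then $Q_{F'}(X')=N'$ and $\|X'\|=\alpha'$.
\end{proof}

After renumbering, the lemma applies in each of the following situations.
\begin{enumerate}[label={\rm(W\arabic*)}]
\item The prime $p$ divides $a_2$ and $a_3$. We take $I=\{1\}$.
\item We have $p\nmid a_1a_2$ and $p^2\mid a_3$, and moreover $\leg{-a_1a_2}{p}=-1$ if $p$ is odd, or $a_1\equiv a_2\pmod4$ if $p=2$. We take $I=\{1,2\}$.
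\end{enumerate}
We call these two steps \emph{descents} at $p$, and we call $F$ \emph{reduced at $p$} if neither applies. A descent lowers $a_1a_2a_3$. It multiplies each $a_i$ by a power of $p$ and each ratio $a_i/a_j$ by a power of $p^2$. It therefore preserves the similarity class of $Q$ over $\Q$, and it does not affect reducedness at any other prime.

Suppose that $F$ is reduced at an odd prime $p\nmid c$. If $Q$ is isotropic over $\Q_p$, then it splits off a hyperbolic plane over $\Z_p$ and represents all of $\Z_p$. If $Q$ is anisotropic over $\Q_p$, then, after renumbering,
\begin{equation}\label{eq:aniso}
\ord_p(a_3)=1\quad\text{and}\quad\leg{-a_1a_2}{p}=-1.
\end{equation}

\subsection{Small values of binary sums}
In this subsection and in Sections \ref{sec:aniso}--\ref{sec:odd}, we assume that $m\ge9$, so that $s\ge7$, $c\ge5$, and $\alpha_*\ge c/3$.

\begin{lemma}\label{lem:binary}
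Let $a_1,a_2$ be positive integers and $\alpha_1,\alpha_2\in\mathcal A$. Then $a_1P_{\alpha_1}(x_1)+a_2P_{\alpha_2}(x_2)$ omits integers $n_0$ and $n_1$ with $1\le n_0\le4$, $n_1\le8$, and $n_1-n_0\in\{1,2,3,4,6\}$.
\end{lemma}

\begin{proof}
Let $b_i<b_i'$ be the two least positive values of the $i$-th summand, with $b_1\le b_2$. By \eqref{eq:values}, we have $b_i+b_i'=a_is\ge7$, and all further positive values are at least $9$. Let $n_0$ be the least positive integer omitted. If $n_0>2$, then $b_1=1$, $b_2\le2$, and $b_1',b_2'\ge5$, so $4$ is omitted. Hence $n_0\le 4$. We may assume that $n_0+1,\dots,n_0+4$ are all represented, and then $n_0\ne3$.

If $n_0=1$, the values $2,3,4$ force $b_1=2$, $b_2=3$, and $b_2'=4$. Then $s=7$ and $b_1'\in\{5,12\}$, and $7$ is omitted. If $n_0=2$, the values $1,3,5$ force $b_1=1$, $b_2=3$, and $b_2'\in\{4,5\}$. Then $(b_1',b_2')$ is $(6,4)$ or $(7,5)$, and $8$ is omitted. If $n_0=4$, the values $1,2,3,5$ force $b_1=1$, $b_2=2$, and $b_2'=5$. Then $b_1'=6$, and $7$ is omitted.
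\end{proof}

\section{Anisotropic primes and twists of a coset}\label{sec:aniso}

For $t\in(\Z/c\Z)^\times$, the \emph{twist} of $F=[a;\alpha]$ by $t$ is $[a;\|t\alpha\|]$. We call $F$ \emph{minimal} if there is no integer $N\equiv N_F\pmod e$ with $0<N<N_F$ which $Q$ represents over $\Z_q$ for all primes $q\nmid c$.

\begin{lemma}\label{lem:twists}
Let $F$ be tight regular, and let $p\nmid c$ be a prime such that
\begin{equation}\label{eq:closed}
X\in\Z^3\ \text{ and }\ p^2\mid Q(X)\quad\Longrightarrow\quad X\in p\Z^3.
\end{equation}
Then the twist of $F$ by $\pm p^j$ is minimal for every $j\in\Z$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:watson} with $I=\{1,2,3\}$ shows that the twist by $p^{-1}$ is tight regular. Hence all of these twists are tight regular, and it suffices to treat $F$. Let $N>0$ satisfy $N\equiv N_F\pmod e$ and be represented by $Q$ over $\Z_q$ for all $q\nmid c$. Choose $k$ with $p^k\equiv1\pmod e$ and $p^{2k}N\ge N_F$. Then $p^{2k}N=Q(X)$ with $\|X\|=\alpha$. By \eqref{eq:closed}, we have $X=p^kY$ with $Y\in\Z^3$. Since $\|Y\|=\alpha$, it follows that $N=Q(Y)\ge N_F$.
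\end{proof}

The next proposition shows that the twists cannot all be minimal when the coefficients are unbalanced.

\begin{proposition}\label{prop:short}
Let $H$ be a subgroup of $(\Z/c\Z)^\times$ containing $-1$. Let $F=[a;\alpha]$, where $a_1\le a_2\le a_3$, $a_3\ge3a_1$, and each $\alpha_i$ lies in $H\alpha_*$ modulo $c$. Then the twist of $F$ by some element of $H$ is not minimal.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $\mathcal B=\{\|t\alpha\|:t\in H\}$. Then
\begin{equation}\label{eq:min}
\beta\in\mathcal B,\quad X\in\Z^3\setminus\{0\},\quad Q(X)\equiv Q(\beta)\pmod e\quad\Longrightarrow\quad Q(X)\ge Q(\beta).
\end{equation}
For each $i$, some element of $\mathcal B$ has $i$-th coordinate $\alpha_*$. Changing that coordinate alone, we see that
\begin{equation}\label{eq:single}
a_ix^2\not\equiv a_i\alpha_*^2\pmod e\qquad\text{for all $i$ and all integers $x$ with } |x|<\alpha_*.
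\end{equation}
Fix $\beta\in\mathcal B$ with $\beta_3=\alpha_*$, so that $Q(\beta)\ge a_1+a_2+a_3\alpha_*^2$.

First let $4\mid c$, so that $e=2c$ and $\alpha_*=c/2-1$. For odd $x$ we have
\[
(c/2-x)^2-x^2\equiv c(c/4-1)\pmod{2c}.
\]
By \eqref{eq:single} with $x=1$, every $a_i$ is odd. Thus $X=(c/2-\beta_1,\beta_2,1)$ satisfies $Q(X)\equiv Q(\beta)\pmod e$. However, $Q(X)-Q(\beta)\le(a_1-a_3)(\alpha_*^2-1)<0$, contrary to \eqref{eq:min}.

In the remaining cases $(c,e)=(h,h)$ or $(2h,8h)$ with $h$ odd. When $c=2h$ we use only odd coordinates, so it is always enough to check congruences modulo $h$. If $h$ has two distinct prime factors, there is a unit $\lambda\not\equiv\pm1$ modulo $c$ with $\lambda^2\equiv1\pmod h$, and $x=\|\lambda\alpha_*\|$ violates \eqref{eq:single}. Hence $h=q^k$ for an odd prime $q$. If $q\mid a_i$, then $x=\alpha_*-c/q$ violates \eqref{eq:single}. Hence $q\nmid a_1a_2a_3$.

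Suppose that $k\ge2$. Choose $t_3\in\Z$ so that $X_3=\beta_3+t_3c/q$ satisfies $|X_3|\le c/(2q)\le\alpha_*/2$, and then choose $t_1$ with $a_1\beta_1t_1+a_3\beta_3t_3\equiv0\pmod q$. Put $X_1=\|\beta_1+t_1c/q\|\in\mathcal A$ and $X_2=\beta_2$. Then $Q(X)\equiv Q(\beta)\pmod h$ and
\[
Q(X)-Q(\beta)\le\left(a_1-\tfrac34a_3\right)\alpha_*^2<0.
\]
This again contradicts \eqref{eq:min}, so $c=q\ge5$ or $c=2q\ge14$.

Put $r=\lfloor(q-1)/4\rfloor$. For $\delta\not\equiv0\pmod q$, the number of $y$ modulo $q$ such that $y$ and $y+\delta$ are both quadratic non-residues is
\[
\frac14\left(q-3+\leg{\delta}{q}+\leg{-\delta}{q}\right)\le r.
\]
Consider $r+1$ choices of $X_2$ with distinct squares modulo $q$, and two choices of $X_3$ with distinct squares modulo $q$. For at least one pair, $a_1^{-1}(Q(\beta)-a_2X_2^2-a_3X_3^2)$ is then a square or zero modulo $q$. For this pair we can solve $Q(X)\equiv Q(\beta)\pmod q$ with $0\le X_1\le c/2$, and with $X_1$ odd if $c$ is even. We apply this in four cases.

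\smallskip
\emph{Case 1: $c=2q$ and $q\ge11$.} Take $X_2\in\{1,3,\dots,2r+1\}$ and $X_3\in\{1,3\}$. Then
\[
\frac{Q(X)-Q(\beta)}{a_3}\le\frac{q^2-1}{3}+(2r+1)^2+8-(q-2)^2.
\]
The right-hand side is $-8$ for $q=11$, and it is at most $(-5q^2+54q+47)/12<0$ for $q\ge13$.

\smallskip
\emph{Case 2: $c=q\ge7$.} Take $0\le X_2\le r$ and $X_3\in\{1,2\}$. Since $\alpha_*\ge3$ and $1\le r\le\alpha_*/2$,
\[
\frac{Q(X)-Q(\beta)}{a_3}\le\frac{\alpha_*^2-1}{3}+r^2+3-\alpha_*^2\le\frac{32-5\alpha_*^2}{12}<0.
\]

\smallskip
\emph{Case 3: $c=5$.} Here $Q(\beta)\ge a_1+a_2+4a_3$. If $5\nmid Q(\beta)$, take $X_2,X_3\in\{0,1\}$. Then $X\ne0$ and $Q(X)\le4a_1+a_2+a_3<Q(\beta)$. If $5\mid Q(\beta)$, choose $i<j$ with $a_i\equiv\pm a_j\pmod5$. One of the values $a_i+a_j$ and $4a_i+a_j$ of $Q$ is divisible by $5$, and both are less than $Q(\beta)$.

\smallskip
\emph{Case 4: $c=14$.} If $H=\{\pm1\}$, then $\beta=(5,5,5)$. Taking $X_2,X_3\in\{1,3\}$ gives $Q(X)\le49a_1+9a_2+9a_3<Q(\beta)$. We may therefore assume that $H=(\Z/14\Z)^\times$. Let
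\[
\mathcal X=\{X\in\{1,3,5\}^3:Q(X)\equiv Q(\beta)\pmod7\}.
\]
After rescaling, $|\mathcal X|$ is the number of solutions of $y_1+y_2\pm y_3\equiv w\pmod7$ with $y_i\in\{1,2,4\}$, for one choice of sign and one $w\in\{0,1,-1\}$. These numbers are $6,3,4$ for the plus sign and $3,5,3$ for the minus sign. Thus $|\mathcal X|\ge3$.

Let $X\in\mathcal X$ with $X\ne\beta$. By \eqref{eq:min}, we have $Q(\|3^jX\|)\ge Q(\|3^j\beta\|)$ for $j=0,1,2$. Each side sums over $j$ to $35(a_1+a_2+a_3)$, so all three inequalities are equalities. Write $X_i=\|3^{k_i}\|$ and $\beta_i=\|3^{l_i}\|$ with $k_i,l_i\in\Z/3\Z$, and let $\zeta$ be a primitive cube root of unity. Multiply the $j$-th equality by $\zeta^{-j}$ and sum. Since $1+9\zeta^{-1}+25\zeta^{-2}\ne0$, we obtain
\[
\sum_{i=1}^3a_i\left(\zeta^{k_i}-\zeta^{l_i}\right)=0.
\]
The differences $\zeta^k-\zeta^l$ with $k\ne l$ are the six distinct numbers $\pm\zeta^j\sqrt{-3}$. As the $a_i$ are not all equal, the non-zero differences in this relation must agree up to sign. There are two possibilities. Either two coefficients are equal and $X$ arises from $\beta$ by interchanging the corresponding coordinates, or $a_3=a_1+a_2$ and $X=(\beta_3,\beta_3,\beta_1)$. Since $a_3\ge3a_1$, at most one of the relations $a_1=a_2$, $a_2=a_3$, and $a_3=a_1+a_2$ holds. Hence $|\mathcal X|\le2$.

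\smallskip
Each case gives a contradiction, and the proposition follows.
\end{proof}

\begin{proposition}\label{prop:isotropic}
If $F$ is a tight regular ternary $m$-gonal form with $m\ge9$, then $Q_F$ is isotropic over $\Q_p$ for every odd prime $p\nmid c$.
\end{proposition}

\begin{proof}
Suppose that $Q_F$ is anisotropic at such a prime $p$, and let $H$ be generated by $-1$ and $p$ modulo $c$. Descending at $p$ only, we reach a tight regular sum $F_1$ whose coefficients satisfy \eqref{eq:aniso}. Lemma \ref{lem:watson} applies to $F_1$ with $I=\{1,2\}$ and $g=p$. It gives a tight regular sum $F_2$ with coefficients $(pa_1,pa_2,a_3/p)$. Both $F_1$ and $F_2$ satisfy \eqref{eq:closed}, and all of their parameters $\alpha_i$ lie in $H\alpha_*$ modulo $c$.

In passing from $F_1$ to $F_2$, the ratio of the third coefficient to the first is divided by $p^2\ge9$. In one of the two sums, the largest coefficient is therefore at least three times the smallest. For that sum, Lemma \ref{lem:twists} contradicts Proposition \ref{prop:short}.
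\end{proof}

\section{Polygonal forms of even conductor}\label{sec:even}

In this section, $c$ is even and $F$ is a tight regular ternary $m$-gonal form with $m\ge9$. By Proposition \ref{prop:isotropic}, the form $Q_F$ is isotropic at every prime $p\nmid c$. Consequently, neither $F$ nor any sum obtained from it by descents has a local obstruction at a prime where it is reduced.

\begin{lemma}\label{lem:five}
The form $F$ is reduced at every prime $p\ge5$ with $p\nmid c$.
\end{lemma}

\begin{proof}
Suppose that it is not reduced at $p$. Descend as far as possible at all other primes, and then descend at $p$, stopping one step before the sum becomes reduced. We obtain a tight regular sum $G=[a;\alpha]$ whose only local obstructions are at $p$.

If (W2) applies to $G$, then $Q_G$ represents all $p$-adic units. Thus $G$ represents all $n\ge0$ outside one class modulo $p$. Since $a_3\ge25$, this contradicts Lemma \ref{lem:binary}.

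If $p^2$ divides $a_2$ and $a_3$, then $G$ represents all $n\ge0$ with $\leg{a_1N}{p}=1$. Hence $a_1P_{\alpha_1}$ takes at least $p(p-1)/2$ values below $p^2$. On the other hand, $P_{\alpha_1}(x)\ge3|x|(|x|-1)$, so it takes at most $2p-1$ such values. This is impossible for $p\ge5$.

In the remaining case, (W1) applies and we may assume that $\ord_p(a_2)=1$. The next descent gives a reduced sum, so $\ord_p(a_3)=1$ as well. By isotropy, $\langle a_2/p,a_3/p\rangle$ is hyperbolic over $\Z_p$. Therefore $G$ represents all $n\ge0$ with $\leg{a_1N}{p}\ne-1$, and $a_1P_{\alpha_1}$ takes at least $(p+1)/2$ values below $p$.

The fourth and fifth terms of \eqref{eq:values} are at least $9$ and $15$, and from then on terms two places apart differ by at least $7$. Hence the $j$-th term is at least $2j-1$ for $j\ge4$. This forces $p=5$ and $a_1(s-u_1)\le4$, that is, $a_1=1$, $s=7$, and $u_1=3$. The values of the first summand are then $0,3,4,13,15,30,\dots$. Since $G$ represents $9,14,19,24$, the sum of the other two summands, divided by $5$, represents $1,2,3,4$. This contradicts Lemma \ref{lem:binary}.
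\end{proof}

\begin{proposition}\label{prop:even}
If $m\ge9$ and $4\nmid m$, then no ternary $m$-gonal form is tight regular.
\end{proposition}

\begin{proof}
Let $F$ be as above. By Lemma \ref{lem:five}, local obstructions can occur only at $3$. The values of $p_m$ are $0,1,s-1,s+2,3s-2,\dots$, so every value of $F$ below $6$ is the sum of a subset of the coefficients.

Suppose first that $3\mid c$ or that $F$ is reduced at $3$. Then $F$ represents every $n\ge0$. This is excluded by Sun \cite{Sun15}, and can be checked as follows. The values $1,\dots,5$ leave four possibilities for $a$, and the table gives an omitted integer for each.
\[
\begin{array}{c|cccc}
a&s=7&s=8&s=9&s\ge10\\\hline
(1,1,3)&8&6&6&6\\
(1,2,2)&16&6&6&6\\
(1,2,3)&7&8&7&7\\
(1,2,4)&14&8&9&8
\end{array}
\]

Suppose next that $3\nmid c$ and that (W2) applies at $3$. Then $a_1\equiv a_2\not\equiv0\pmod3$ and $9\mid a_3$. The form $F$ represents the four integers $0\le n\le5$ with $3\nmid N$, and these lie in two classes modulo $3$. They must be $0,a_1,a_2,a_1+a_2$, which meet all three classes. This is a contradiction.

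Finally, suppose that $3\nmid c$ and that $3$ divides $a_2$ and $a_3$, with $a_2\le a_3$. Define $\epsilon\in\{0,1\}$ by $\epsilon\equiv s-1\pmod3$. Modulo $3$, we have $p_m(x)\equiv1-\epsilon$ when $x\equiv1-\epsilon$, and $p_m(x)\equiv\epsilon$ otherwise. The class $x\equiv1-\epsilon$ is therefore the one on which $3\mid cx-\alpha_*$. It follows that $N\equiv a_1\pmod3$ if $n\equiv\epsilon a_1\pmod 3$, and that $3\mid N$ if $n\equiv(1-\epsilon)a_1\pmod3$.

In particular, $F$ represents every $n\ge0$ with $n\equiv\epsilon a_1\pmod3$. The least of these is at most $2$, so it equals $n_0:=\epsilon a_1$. The value $n_0+3$ then forces $a_2=3$.

If $9\nmid a_3$, then isotropy shows that $Q$ represents all of $3\Z_3$. Hence $F$ represents the five integers $0\le n\le14$ with $n\equiv(1-\epsilon)a_1\pmod3$. In such a representation, $x_1\equiv1-\epsilon\pmod 3$ and $p_m(x_1)<3s-2$, so $x_1=1-\epsilon$. Thus $p_m(x_2)+(a_3/3)p_m(x_3)$ represents $1,2,3,4$, contrary to Lemma \ref{lem:binary}.

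If $9\mid a_3$, then the value $n_0+6\le8$ forces $a_1(s-1)\le8$. Hence $a_1=1$ and $s\in\{7,8\}$. Since $\langle1,3,9\rangle$ is anisotropic at $3$, we have $a_3\ge18$. But $p_m(x_1)+3p_m(x_2)$ omits $n_0+15$, which is $15$ for $s=7$ and $16$ for $s=8$. This is the final contradiction.
\end{proof}

\section{Polygonal forms of odd conductor}\label{sec:odd}

We now take $4\mid m$ and $m\ge12$. Then $c=e=s/2\ge5$ is odd, and $u(\alpha)=c-2\alpha$ is odd. In this case the prime $2$ imposes a local condition.

\begin{lemma}\label{lem:odd}
Let $G=[a;\alpha]$ be tight regular and reduced at every $p\nmid c$. Suppose that $Q=Q_G$ is isotropic at every odd $p\nmid c$. Then $c=7$, $a=(1,1,1)$, and $\{\alpha_1,\alpha_2,\alpha_3\}=\{1,2,3\}$.
\end{lemma}

\begin{proof}
The sum $G$ represents every $n\ge0$ for which $Q$ represents $N$ over $\Z_2$. Put $b_i=a_iu_i$. Since $s-u_i\ge c+2$, we have:
\begin{equation}\label{eq:subset}
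\text{every value of $G$ not exceeding $c+1$ is the sum of a subset of $b_1,b_2,b_3$.}
\end{equation}
As $G$ is reduced at $2$, we may assume that $a_1$ and $a_2$ are odd. We repeatedly use the fact that, for odd $a_i$, the values of $a_iX^2$ on $\Z_2^\times$ fill the class $a_i+8\Z_2$.

\smallskip
\emph{Case 1: $a_3$ is even.} Either $a_3\equiv2\pmod4$ or $a_1\not\equiv a_2\pmod4$. In both cases $Q$ represents every $2$-adic unit, so $G$ represents all $n\ge0$ of one parity. Assume that $b_1\le b_2$. If the parity is even, then \eqref{eq:subset} applied to $2,4,6$ gives $b=(1,1,4)$ or $(1,3,2)$. If it is odd, then \eqref{eq:subset} applied to $1,3,5$ gives $b=(1,3,2)$, $(1,3,4)$, or $(1,5,2)$. We exclude these in turn.
\begin{itemize}[leftmargin=*]
\item If $b=(1,1,4)$, then $a=(1,1,4)$, and $G$ is not reduced at $2$.
\item If $b=(1,3,4)$, then reducedness gives $a=(1,3,4)$. This form is anisotropic at $3$, so $3\mid c$ and $c\ge9$. By \eqref{eq:subset}, the odd integer $9$ is omitted.
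\item If $b=(1,5,2)$, then $9$ is omitted unless $(c,a_2)=(5,5)$ or $(7,1)$. In these two cases the values of $G$ below $18$ lie, respectively, in
\[
\{0,1,9,12\}+\{0,5\}+\{0,2\}\quad\text{and}\quad\{0,1,13,16\}+\{0,5,9\}+\{0,2\}.
\]
The first set omits $13$ and the second omits $17$.
\item If $b=(1,3,2)$, then $7$ and $8$ are both omitted unless $(c,a_2)=(5,1)$. In that case the values of $G$ up to $20$ lie in $\{0,1,9,12\}+\{0,3,7,16\}+\{0,2,18\}$, which omits both $13$ and $20$.
\end{itemize}

\smallskip
\emph{Case 2: the $a_i$ are odd and not all congruent modulo $4$.} The numbers $a_i$ and $a_i+a_j$, for $i\ne j$, cover all classes modulo $4$. By adding four times an unused coefficient when necessary, we see that $Q$ represents all of $\Z_2$. The values $1$ and $2$ force two of the $b_i$ to equal $1$. Then $4$ and $6$ cannot both be subset sums, contrary to \eqref{eq:subset}.

\smallskip
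\emph{Case 3: the $a_i$ are odd and congruent modulo $4$.} Now \eqref{eq:closed} holds with $p=2$, so every twist $[a;\beta]$ of $G$ by a power of $2$ is minimal. Over $\Z_2$, the form $Q$ represents all $N\equiv a_1$ or $2\pmod4$. One of the three least positive integers in any class modulo $c$ is of this kind. Hence $Q(\beta)\le3c$ for all of these twists.

For each $i$, repeated doubling gives a twist with $\beta_i\ge c/3$, and then $\beta_i^2\ge2c/3$ because $\beta_i\ge2$. It follows that $a_i<5$ for all $i$, so $a=(1,1,1)$. Thus $G$ represents $n\ge0$ unless $N$ has the form $4^k(8l+7)$. Among the thirteen integers $0\le n\le12$, this excludes at most two with $N$ odd and at most two with $N$ even. There are at most eight subset sums, so \eqref{eq:subset} gives $c\le9$.

For $c\in\{5,7,9\}$, doubling permutes $\mathcal A$ cyclically. If $c=5$, some twist has $Q(\beta)=6$ or $12$, and the smaller values $1$ and $2$ of $Q$ contradict minimality. If $c=9$, either $N_G=21$, which is congruent to the smaller value $3$, or some twist has two coordinates equal to $4$, so that $Q(\beta)>27$. If $c=7$ and two of the $\alpha_i$ agree, some twist has $Q(\beta)=19$, $22$, or $27$. These are congruent to the smaller values $5$, $1$, and $6$. Only the case in the statement remains.
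\end{proof}

\begin{proposition}\label{prop:odd}
If $m\ge12$ and $4\mid m$, then no ternary $m$-gonal form is tight regular.
\end{proposition}

\begin{proof}
Let $F$ be a tight regular ternary $m$-gonal form. Descend as far as possible, first at the odd primes and then at $2$. By Proposition \ref{prop:isotropic}, Lemma \ref{lem:odd} applies to the resulting sum $G$. Thus $c=7$ and $N_G=14$. The congruence in Lemma \ref{lem:watson} shows that $7$ divides $N_F=9Q_F(1,1,1)$.

If no descent at $2$ took place, then the coefficients of $F$ are odd and congruent modulo $4$. By Lemma \ref{lem:twists}, the form $F$ is minimal. This is false, because $Q_F(1,1,1)$ is less than $N_F$ and congruent to it modulo $7$.

Hence $G$ arises by one descent at $2$ from a tight regular sum $G'$. Its coefficients are $(1,1,4)$ or $(1,4,4)$, and its parameters are obtained from $1,2,3$ by doubling those attached to the coefficients equal to $1$. Up to order, there are six possibilities.
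\[
\begin{array}{c|ccc|ccc}
a&\multicolumn{3}{c|}{(1,1,4)}&\multicolumn{3}{c}{(1,4,4)}\\\hline
\alpha&(1,3,1)&(1,2,2)&(2,3,3)&(1,1,2)&(2,2,3)&(3,1,3)\\
N_{G'}&14&21&49&21&56&49\\
N&42&49&273&49&273&273
\end{array}
\]
In each column, $N$ exceeds $N_{G'}$ and is divisible by $7$. The only decompositions of these numbers into three squares are
\[
42=1^2+4^2+5^2,\qquad 49=0^2+0^2+7^2=2^2+3^2+6^2,
\]
\[
273=1^2+4^2+16^2=2^2+10^2+13^2.
\]
They show that $N=Q_{G'}(X)$ is always solvable in integers. However, no solution has $\|X_3\|=\alpha_3$ in the first three columns, and none has $\|X_1\|=\alpha_1$ in the last three. By Lemma \ref{lem:local}, the sum $G'$ is not tight regular, a contradiction.
\end{proof}

\section{Polygonal forms of order at most eight}\label{sec:small}

The existence statements in Theorem \ref{thm:main} rest on classical identities. For their use with pentagonal and octagonal numbers, see Guy \cite{Guy} and Sun \cite{Sun16}. Sums of heptagonal numbers are studied further in \cite{KKT}. We claim no novelty for the individual examples and give the proofs for completeness.

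\begin{lemma}\label{lem:examples}
The $m$-gonal form with coefficients $(1,1,1)$ is regular for $3\le m\le6$ and tight regular for $m=8$. The $7$-gonal form with coefficients $(1,3,3)$ is regular.
\end{lemma}

\begin{proof}
Suppose that the integers $X,Y,Z$ are not all divisible by $3$. We may choose their signs so that $\sigma=X+Y+Z$ is prime to $3$. R\'ealis's identity
\[
9(X^2+Y^2+Z^2)=(3X-2\sigma)^2+(3Y-2\sigma)^2+(3Z-2\sigma)^2
\]
then has three squares prime to $3$ on the right. By iteration, a positive multiple of $3$ which is a sum of three squares is a sum of three squares prime to $3$.

Applying this and the three squares theorem to $3n+3$ proves the claim for $m=8$. Applying them to $24n+3$ shows that the form with $m=5$ represents every $n\ge0$. The same holds for $m=3$ by Gauss's theorem, and for $m=6$ because $p_6(\Z)=p_3(\Z)$. These three forms have real minimum greater than $-1$, so they are regular. The case $m=4$ is the three squares theorem.

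Now let $m=7$, and suppose that $N=40n+63>0$ is represented by $\langle1,3,3\rangle$ over $\Z_3$. Then $N$ does not have the form $9^k(3l+2)$. By \cite[pp.~112--113]{Dickson}, there are integers $X,Y,Z$ with $N=X^2+3Y^2+3Z^2$. We use the substitutions
\[
(X,Y)\longmapsto\left(\frac{X\pm3Y}{2},\frac{X\mp Y}{2}\right),
\]
which preserve $X^2+3Y^2$. Since $N\equiv7\pmod8$, either all coordinates are odd or, after interchanging $Y$ and $Z$ if necessary, $X$ and $Y$ are even with $X-Y\equiv2\pmod4$. In the latter case one substitution makes all coordinates odd. When $X$ and $Y$ are odd, one of the two substitutions keeps them odd.

Up to interchanging $Y$ and $Z$, the triple $(X^2,Y^2,Z^2)$ is congruent modulo $5$ to $(0,1,0)$, $(1,4,0)$, or $(4,4,4)$. Either substitution on $(X,Y)$ takes the first type to the second, and either substitution on $(X,Z)$ takes the second to the third. We thus reach a solution with all coordinates congruent to $\pm3$ modulo $10$, as Lemma \ref{lem:local} requires.
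\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:even} and \ref{prop:odd} and Lemma \ref{lem:examples}.

For part (2), it remains to exclude $m=8$. Some non-empty subset of the three coefficients has sum divisible by $3$. Put $x_i=1/3$ on this subset and $x_i=0$ elsewhere. Since $p_8(1/3)=-1/3$, the resulting value is a negative integer. It is represented over $\R$ and over $\Z_p$ for $p\ne3$, and also over $\Z_3$ because $c=3$. Hence the form is not regular.

For part (3), let $F$ be a regular $7$-gonal form. The values of $p_7$ on $\Z$ are $0,1,4,7,13,18,27,\dots$, and the values of $5p_7$ on $\frac15\Z$ include $-1,0,2,9,14$. As there is no local condition at $5$, the form $F$ represents every integer
\[
\frac{\delta_1a_1+\delta_2a_2+\delta_3a_3}{5},\qquad\delta_i\in\{-1,0,2,9,14\}.
\]
In particular, no such integer is negative. Thus no non-empty subset of the coefficients has sum divisible by $5$. Up to order and a unit factor, $a$ is therefore congruent to $(1,1,1)$ or $(1,1,2)$ modulo $5$. In the first case, take $a_1$ to be the least coefficient. Then $2a_1-a_2-a_3\ge0$ gives $a=(1,1,1)$.

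In the second case, assume that $a_1\le a_2$, and put $n_1=(2a_1-a_3)/5<a_1$. The integers $n_1$, $n_1+2a_3$, and $n_1+3a_3$ are represented, and every value of $F$ below $a_1$ lies in $a_3p_7(\Z)$. The only consecutive integers in $p_7(\Z)$ are $0$ and $1$. Hence $n_1+3a_3\ge a_1$, which gives $n_1\le5a_3/3$. Thus $n_1\in\{0,a_3\}$, that is, $a_3=2a_1$ or $a_1=3a_3$. In both cases the represented integer $(2a_1+2a_3-a_2)/5$ is at most $\min(a_1,a_3)$, so it equals $0$ or $\min(a_1,a_3)$. Up to order, $a$ is then $(1,1,2)$, $(1,2,6)$, $(1,3,3)$, or $(1,3,8)$.

The forms with $a=(1,1,1)$ and $(1,1,2)$ have no local obstructions, but they omit $10$ and $23$, respectively. The forms with $a=(1,2,6)$ and $(1,3,8)$ represent $-1$ and $-2$, respectively, both locally and over $\R$. Indeed, the corresponding values of $N$ are $41=3^2+2\cdot4^2$ and $28=5^2+3\cdot1^2$. This leaves only $(1,3,3)$.
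\end{proof}

\section{Exceptions of ternary polynomials of arbitrary conductor}\label{sec:exceptions}

Let $f$ be a primitive ternary polynomial of large discriminant $D$. After an equivalence, we may assume that $f(0)=\min f(\Z^3)=0$. We keep the notation of Section \ref{subsec:cosets} and put $W:=3^{\omega(D)}$, so that $W\ll_\varepsilon D^\varepsilon$. All other implied constants are absolute, and all constants are effective.

We follow Watson \cite{Watson} in comparing the number of locally represented integers with the number of lattice points. The use of character sums and of one inert prime for each plane section comes from \cite{Earnest,CO,CR}. The point here is that each odd prime imposes only one quadratic residue condition, however high its power in the conductor.

\begin{lemma}\label{lem:count}
Let $1\le T\le D$, and let $q$ be a positive integer prime to $2D$. In any residue class modulo $q$, the number of integers $1\le n\le T$ represented by the proper spinor genus of $f$ is at least
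\[
\frac{T}{16qW}-O\left(W^2\sqrt D\log D\right).
\]
\end{lemma}

\begin{proof}
If $p\nmid2D$, then $f(\Z_p^3)=\Z_p$. For $p\mid2D$, choose $y\in\Z^3$ such that $B=f(y)$ is prime to $p$, and put $A=y^tMy$. Then
\[
2f(ty)=At^2+(2B-A)t.
\]
Let $p$ be odd. If $p\mid A$, then $t\mapsto f(ty)$ maps $\Z_p$ onto $\Z_p$. If $p\nmid A$, we complete the square. In either case there are $r_p\in\Z$ and $\eta_p\in\{\pm1\}$ such that $n\in f(\Z_p^3)$ whenever $\leg{n-r_p}{p}=\eta_p$. For $p=2$, the derivatives of $2f(ty)$ at $0$ and $1$ have sum $4B$, so one of them is not divisible by $8$. By Hensel's lemma, $f(\Z_2^3)$ contains a residue class modulo $16$.

Let $R$ be the product of the odd primes dividing $D$, and choose $r$ with $r\equiv r_p\pmod p$ for all $p\mid R$. We sum
\[
\prod_{p\mid R}\frac12\left(\leg{n-r}{p}^2+\eta_p\leg{n-r}{p}\right)
\]
over $1\le n\le T$ in the appropriate class modulo $16q$. On expanding the product, the principal character modulo $R$ contributes
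\[
\frac{T}{16q}\prod_{p\mid R}\frac{p-1}{2p}+O(1)\ge\frac{T}{16qW}-O(1).
\]
Since $\gcd(16q,R)=1$, the P\'olya--Vinogradov inequality bounds the other terms together by $O(\sqrt D\log D)$. This proves the stated bound for the number of locally represented integers.

By Lemma \ref{lem:spinor}, it remains to discard those $n$ with $n+\kappa\in\mathcal T$. Write $\kappa=k/w$ in lowest terms, so that $w\mid8D$. If $n+\kappa$ lies in a given square class, then $wn+k=tz^2$, where $z$ is a positive integer and $t$ is a fixed positive square-free integer. As $\gcd(k,w)=1$, the integer $z$ lies in one of $O(2^{\omega(D)})$ classes modulo $w$. It also lies in an interval of length at most $\sqrt{wT}$. Each square class therefore accounts for $O(2^{\omega(D)}\sqrt T)$ integers $n$, and we discard $O(W^2\sqrt D)$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exceptions}]
Choose a basis which is reduced in the sense of Korkine and Zolotarev. Then
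\[
f=\mu_1U_1^2+\mu_2U_2^2+\mu_3U_3^2-\kappa,
\]
where $U_i-x_i$ is a rational affine function of the $x_j$ with $j>i$, and
\[
\mu_1=\tfrac12M_{11}\ge\tfrac12,\qquad\mu_{i+1}\ge\tfrac34\mu_i,\qquad8\mu_1\mu_2\mu_3=D.
\]
The leading $2\times2$ minor of $M$ is the positive integer $\Delta=4\mu_1\mu_2$, and $M_{11}\ll\sqrt\Delta$.

Fix integers $x_j$ for $j>i$, and write $f=\sum_{j\le i}\mu_jU_j^2-\kappa'$. We can choose the remaining integer coordinates so that $|U_j|\le\frac12$ for all $j\le i$. Since $f\ge0$ on $\Z^3$, this gives $\kappa'\le\frac14\sum_{j\le i}\mu_j\le\frac{37}{36}\mu_i$. Consequently, every $x\in\Z^3$ with $f(x)\le T$ satisfies
\begin{equation}\label{eq:box}
U_i^2\le\frac{T}{\mu_i}+\frac{37}{36}\qquad(i=1,2,3).
\end{equation}
For $T\ge1$, the number of values of $f$ up to $T$ is therefore
\begin{equation}\label{eq:points}
\ll\prod_{i=1}^3\left(1+\sqrt{T/\mu_i}\right)\ll\sqrt T+\frac{T}{\sqrt\Delta}+\frac{T^{3/2}}{\sqrt D}.
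\end{equation}

Let $K$ be a large absolute constant, and suppose first that $\Delta\ge KW^2$. Take $T=D/(KW^2)$. The bound \eqref{eq:points} is $O(\sqrt D+T/(\sqrt KW))$. We fix $K$ so large that the second term contributes at most $T/(32W)$. Lemma \ref{lem:count} with $q=1$ then gives $\gg D/W^3$ exceptions of the required kind when $D$ is large.

Now suppose that $\Delta<KW^2$, and take $T=\mu_3=D/(2\Delta)$. By \eqref{eq:box}, the integer points with $f(x)\le T$ have $|U_3|<\frac32$. They therefore lie on three planes on which $x_3$ is a fixed integer. On the $j$-th plane, write
\[
f=\mu_1U_1^2+\mu_2U_2^2-\kappa_j.
\]
The numbers $\mu_1$ and $\mu_2$ are units, and $\kappa_j$ is integral, at every prime not dividing $2M_{11}\Delta$.

We claim that there are distinct primes $q_1,q_2,q_3\ll W^{O(1)}$, not dividing $2M_{11}\Delta D$, with $\leg{-\Delta}{q_j}=-1$. Suppose that $q_1,\dots,q_{j-1}$ have been found, and put $J=2M_{11}\Delta Dq_1\cdots q_{j-1}$. Then $2^{\omega(J)}\ll W\Delta^2$ and $\varphi(J)/J\ge2^{-\omega(J)}$. Let $\chi$ be the non-principal character $\leg{-4\Delta}{\cdot}$ modulo $4\Delta$. By inclusion-exclusion, the number of positive integers $k\le Y$ prime to $J$ with $\chi(k)=-1$ is
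\[
\frac{\varphi(J)}{2J}\,Y+O\left(2^{\omega(J)}\Delta\right).
\]
This is positive for some $Y\ll W^2\Delta^5$. A suitable prime factor of such a $k$ serves as $q_j$, which proves the claim.

Put $q=(q_1q_2q_3)^2$, and consider the class modulo $q$ defined by
\[
n+\kappa_j\equiv q_j\pmod{q_j^2}\qquad(j=1,2,3).
\]
Every non-zero value of $\mu_1U_1^2+\mu_2U_2^2$ has even order at $q_j$. Hence $f$ represents no $n\le T$ in this class. Since $q\ll W^{O(1)}$ and $T\gg D/W^2$, Lemma \ref{lem:count} gives $\gg D/W^{O(1)}$ exceptions of the required kind when $D$ is large. As $\omega(D)\ge1$, the theorem follows in both cases on choosing $C$ large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Since $C^{-\omega(D)}D\to\infty$, Theorem \ref{thm:exceptions} bounds the discriminant of a primitive polynomial which has at most $k$ exceptions or whose coset is spinor regular. For each $D$, there are finitely many classes of integral positive definite matrices $M$ of determinant $D$. For each $M$, there are finitely many $v\in\frac12M^{-1}\Z^3$ modulo $\Z^3$. This proves the finiteness statements, and the conductor is bounded because it divides $2D$.
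\end{proof}

\begin{thebibliography}{99}
\bibitem{CE} W. K. Chan and A. G. Earnest, \emph{Discriminant bounds for spinor regular ternary quadratic lattices}, J. London Math. Soc. (2) \textbf{69} (2004), 545--561.
\bibitem{CO} W. K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, Contemp. Math. \textbf{587} (2013), 31--46.
\bibitem{CR} W. K. Chan and J. Ricci, \emph{The representation of integers by positive ternary quadratic polynomials}, J. Number Theory \textbf{156} (2015), 75--94.
\bibitem{Dickson} L. E. Dickson, \emph{Modern elementary theory of numbers}, University of Chicago Press, 1939.
\bibitem{Earnest} A. G. Earnest, \emph{The representation of binary quadratic forms by positive definite quaternary quadratic forms}, Trans. Amer. Math. Soc. \textbf{345} (1994), 853--863.
\bibitem{Guy} R. K. Guy, \emph{Every number is expressible as the sum of how many polygonal numbers?}, Amer. Math. Monthly \textbf{101} (1994), 169--172.
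\bibitem{HK} Z. He and B. Kane, \emph{Regular ternary polygonal forms}, arXiv:1905.01423.
\bibitem{JKS} W. C. Jagy, I. Kaplansky, and A. Schiemann, \emph{There are 913 regular ternary forms}, Mathematika \textbf{44} (1997), 332--341.
\bibitem{KKT} R. Kamaraj, B. Kane, and R. Tomiyasu, \emph{Universal sums of generalized heptagonal numbers}, arXiv:2203.14678.
\bibitem{KK} B. Kane and D. Kim, \emph{Theta series of ternary quadratic lattice cosets}, arXiv:2211.03987.
\bibitem{Kim} M. Kim, \emph{Regular ternary sums of generalized polygonal numbers}, arXiv:2604.10901.
\bibitem{KO} M. Kim and B.-K. Oh, \emph{Regular ternary triangular forms}, arXiv:1903.03392.
\bibitem{Sun15} Z.-W. Sun, \emph{On universal sums of polygonal numbers}, Sci. China Math. \textbf{58} (2015), 1367--1396.
\bibitem{Sun16} Z.-W. Sun, \emph{A result similar to Lagrange's theorem}, J. Number Theory \textbf{162} (2016), 190--211.
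\bibitem{Watson} G. L. Watson, \emph{The representation of integers by positive ternary quadratic forms}, Mathematika \textbf{1} (1954), 104--110.
\end{thebibliography}
\end{document}
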